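\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rdd}{\mathbb{R}^{2d}}
\newcommand{\tco}{\mathcal{S}^1}
\newcommand{\bo}{\mathcal{L}(L^2)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}

\title[Tauberian theorems by Gaussian wave packets]{The Wiener Tauberian theorem
for operators and functions by Gaussian wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Tauberian theorems of Luef and
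Skrettingland for bounded functions and bounded operators. One argument covers
both theorems. It assumes neither Wiener's Tauberian theorem nor the
approximation theorems of Wiener and Werner, and it yields all three. The key
observation is that a wide Gaussian wave packet is exponentially close to the
ideal generated by a Wiener kernel, whereas a band-limited function is
approximated by superpositions of such packets at only polynomial cost.
\end{abstract}

\maketitle

\section{Introduction}

Werner's quantum harmonic analysis \cite{Werner} puts trace class operators on
the same footing as integrable functions on phase space. Under this analogy,
bounded operators correspond to bounded functions, and compact operators to
functions that vanish at infinity. Luef and Skrettingland \cite{LS} showed that
the analogy extends to the following classical result \cite{Wiener}.

\begin{thm*}[Wiener]
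Let $f\in L^\infty(\R^n)$ and $A\in\C$. If $f\ast a-A\int a$ vanishes at
infinity for one $a\in L^1(\R^n)$ whose Fourier transform has no zeros, then
$f\ast g-A\int g$ vanishes at infinity for every $g\in L^1(\R^n)$.
\end{thm*}

To state their theorems, let $\pi(z)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$ for
$z=(x,\omega)\in\Rdd$ and $\psi\in L^2(\R^d)$, and let $P\psi(t)=\psi(-t)$. For
an operator $R$ put $\alpha_zR=\pi(z)R\pi(z)^*$ and $\check R=PRP$. Werner's
convolutions are
\begin{equation}\label{eq:conv}
 f\star R=R\star f=\int_{\Rdd}f(z)\,\alpha_zR\,dz,
 \qquad R\star S(z)=\tr(R\,\alpha_z\check S).
\end{equation}
We write $\tco$ and $\K$ for the trace class and the compact operators on
$L^2(\R^d)$. The set $W(\Rdd)$ consists of the functions in $L^1(\Rdd)$ whose
symplectic Fourier transform has no zeros, and $\mathcal W$ consists of the
operators in $\tco$ whose Fourier--Wigner transform has no zeros. These
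transforms are recalled in Section~\ref{sec:prelim}.

\begin{thm}[{Bounded functions, \cite[Thm.~4.1]{LS}}]\label{thm:fun}
For $f\in L^\infty(\Rdd)$ and $A\in\C$ the following are equivalent.
\begin{enumerate}
\item[(i)] $f\star S-A\tr(S)I\in\K$ for some $S\in\mathcal W$.
\item[(ii)] $f\ast a-A\int a\in C_0(\Rdd)$ for some $a\in W(\Rdd)$.
\item[(1)] $f\star T-A\tr(T)I\in\K$ for every $T\in\tco$.
\item[(2)] $f\ast g-A\int g\in C_0(\Rdd)$ for every $g\in L^1(\Rdd)$.
\end{enumerate}
\end{thm}

\begin{thm}[{Bounded operators, \cite[Thm.~5.1]{LS}}]\label{thm:op}
For $R\in\bo$ and $A\in\C$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R\star S-A\tr(S)\in C_0(\Rdd)$ for some $S\in\mathcal W$.
\item[(ii)] $R\star a-A(\int a)I\in\K$ for some $a\in W(\Rdd)$.
\item[(1)] $R\star T-A\tr(T)\in C_0(\Rdd)$ for every $T\in\tco$.
\item[(2)] $R\star g-A(\int g)I\in\K$ for every $g\in L^1(\Rdd)$.
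\end{enumerate}
\end{thm}

The proofs in \cite{LS} invoke Wiener's Tauberian theorem and Werner's theorem
on the density of the translates of an operator. The latter rests on Wiener's
approximation theorem for $L^1$. The treatment by limit operators due to Fulsche,
Luef and Werner \cite{FLW} also takes Wiener's approximation theorem as an input.
Wendt \cite{Wendt} has a version for group actions on von Neumann algebras, but
its hypothesis is not expressed through Fourier transforms.

A complete proof along these lines therefore includes a proof of Wiener's
theorem. The elementary ones divide by $\widehat a$ near a single frequency,
using a cut-off and a geometric series, and then patch the local results
together; see Korevaar \cite{Korevaar} and Rudin \cite[Ch.~9]{Rudin}. Other
proofs use Gelfand theory, the spectral theory of bounded groups
\cite[Sec.~13.1.b]{vN}, or the Ahlfors--Heins theorem \cite{Esterle}.

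Our proof needs no local division, partition of unity, spectral theory or
complex analysis. It has three steps.
\begin{itemize}
\item A wide Gaussian wave packet is almost an eigenfunction of convolution with
$a$. Hence it lies within distance $1/2$ of any ideal containing $a$.
\item Its $N$th convolution power is again a wave packet, and lies within
distance $2^{-N}$ of the ideal.
\item Fourier inversion approximates a band-limited function by a superposition
of these powers, with coefficients of total mass $O(N^{n/2})$.
\end{itemize}
Since $N^{n/2}2^{-N}\to0$, band-limited functions belong to the closure of the
ideal. This is Proposition~\ref{prop:key}. A band-limited approximate identity
then gives all the conclusions of Theorems~\ref{thm:fun} and~\ref{thm:op} at
once, in Section~\ref{sec:tauber}.

Several ingredients are borrowed. The estimate in the first step is the one
behind classical local division; compare \cite[Lem.~9.2]{Rudin}. Esterle
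\cite{Esterle} used the Gaussian semigroup to prove Wiener's theorem, through
its analytic continuation in time. Playing geometric decay against polynomial
growth is familiar from Newman's proof of the $1/f$ theorem \cite{Newman}. The
passage from $S$ to $S\star S$ comes from \cite{Werner,LS}, and the joint
treatment of functions and operators from \cite{Werner}; see also \cite{BBF}.
Our contribution is the combination of the second and third steps, which we have
not found in the literature.

\subsection{Notations and conventions}
An \emph{element} is either a function on $\Rdd$ or an operator on $L^2(\R^d)$.
We call it
\begin{itemize}
\item \emph{integrable} if it lies in $L^1(\Rdd)$ or $\tco$, with norm
$\|\cdot\|_1$;
\item \emph{bounded} if it lies in $L^\infty(\Rdd)$ or $\bo$, with norm
$\|\cdot\|_\infty$;
\item \emph{vanishing at infinity} if it lies in $C_0(\Rdd)$ or $\K$.
\end{itemize}
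For functions we set $\alpha_zf=f(\cdot-z)$ and $f\star g=f\ast g$. Thus the
convolution of two elements of the same kind is a function, and that of two
elements of different kinds is an operator. The ordinary Fourier transform on
$\R^n$ is $\widehat g(\xi)=\int g(x)e^{-2\pi i\xi\cdot x}\,dx$. Inner products
are linear in the first variable, and
$(\psi\otimes\phi)\eta=\langle\eta,\phi\rangle\psi$.

\section{Preliminaries}\label{sec:prelim}

This section contains the basic rules for the convolutions \eqref{eq:conv}. They
are known \cite{Werner,LS18} and are also used in \cite{LS}. We prove them so
that the argument can be checked without other sources.

\subsection{Concepts from time-frequency analysis}
Let $V_\phi\psi(z)=\langle\psi,\pi(z)\phi\rangle$. The one result we quote is
Moyal's identity, a form of Plancherel's theorem \cite[Thm.~3.2.1]{Gro}: for
$\psi_j,\phi_j\in L^2(\R^d)$ the functions $V_{\phi_j}\psi_j$ lie in $L^2(\Rdd)$,
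and
\begin{equation}\label{eq:moyal}
 \int_{\Rdd}V_{\phi_1}\psi_1\,\overline{V_{\phi_2}\psi_2}\,dz
 =\langle\psi_1,\psi_2\rangle\langle\phi_2,\phi_1\rangle .
\end{equation}

Put $\sigma((x,\omega),(x',\omega'))=\omega\cdot x'-\omega'\cdot x$, and
$\rho(\zeta)=e^{-\pi ix\cdot\omega}\pi(\zeta)$ for $\zeta=(x,\omega)$. Direct
computation gives $\alpha_z\alpha_{z'}=\alpha_{z+z'}$,
$P(\alpha_zR)P=\alpha_{-z}\check R$, and
\begin{equation}\label{eq:rho}
 \rho(\zeta)^{-1}=\rho(-\zeta)=P\rho(\zeta)P,\qquad
 \alpha_z\rho(\zeta)=e^{-2\pi i\sigma(\zeta,z)}\rho(\zeta).
\end{equation}
Translations preserve both norms. For integrable $v$ the map $z\mapsto\alpha_zv$
is $\|\cdot\|_1$-continuous. For operators this follows from
$\alpha_z(\psi\otimes\phi)=\pi(z)\psi\otimes\pi(z)\phi$ and the density of the
finite rank operators in $\tco$.

We denote both the symplectic Fourier transform and the Fourier--Wigner
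transform by $\F$:
\[
 \F g(\zeta)=\int_{\Rdd}g(z)e^{-2\pi i\sigma(\zeta,z)}\,dz,\qquad
 \F S(\zeta)=\tr(\rho(-\zeta)S).
\]
Note that $\F g(x,\omega)=\widehat g(\omega,-x)$. An integrable element $w$ is
\emph{regular} if $\F w$ has no zeros, that is, if $w\in W(\Rdd)$ or
$w\in\mathcal W$. There are regular elements of both kinds: the function
$e^{-\pi|z|^2}$, and the operator $\varphi_0\otimes\varphi_0$ with
$\varphi_0(t)=2^{d/4}e^{-\pi|t|^2}$. Their transforms are $e^{-\pi|\zeta|^2}$ and
$e^{-\pi|\zeta|^2/2}$.

\subsection{Convolutions of operators and functions}

\begin{lem}\label{lem:int}
If $v,w$ are integrable, then so is $v\star w$, and
\[
 \|v\star w\|_1\le\|v\|_1\|w\|_1,\qquad \F(v\star w)=\F v\cdot\F w .
\]
Convolution of integrable elements is commutative and associative.
\end{lem}

\begin{proof}
If one factor is a function $g$, both formulas follow from the Bochner integral
$g\star v=\int g(z)\alpha_zv\,dz$, because
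$\F(\alpha_zv)(\zeta)=e^{-2\pi i\sigma(\zeta,z)}\F v(\zeta)$.

For $S=\psi_1\otimes\psi_2$ and $\check T=\phi_2\otimes\phi_1$ we have
$S\star T=V_{\phi_1}\psi_1\overline{V_{\phi_2}\psi_2}$. By \eqref{eq:moyal} and
Cauchy--Schwarz,
\[
 \|S\star T\|_1\le\|S\|_1\|T\|_1,\qquad \int S\star T=\tr(S)\tr(T).
\]
Singular value decompositions extend this to all $S,T\in\tco$. By
\eqref{eq:rho},
\[
 e^{-2\pi i\sigma(\zeta,z)}\,S\star T(z)
 =\big(\rho(-\zeta)S\big)\star\big(T\rho(-\zeta)\big)(z),
\]
and integration in $z$ gives $\F(S\star T)=\F S\cdot\F T$.

If $\F S=0$, it follows that the continuous function $S\star T$ is zero for every
$T\in\tco$. Evaluating at the origin gives $\tr(S\check T)=0$, so $S=0$. Thus
$\F$ is injective on operators as well as on functions, and commutativity and
associativity follow from the product formula.
\end{proof}

The pairings $[f,g]=\int f(z)g(-z)\,dz$ and $[R,S]=\tr(R\check S)$ identify
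$L^\infty(\Rdd)$ and $\bo$ isometrically with the duals of $L^1(\Rdd)$ and
$\tco$. When one factor is only bounded, the integral in \eqref{eq:conv} is
understood weakly with respect to this duality.

\begin{lem}\label{lem:bdd}
Let $u$ be bounded and let $v,w$ be integrable.
\begin{enumerate}[(a)]
\item $\|u\star v\|_\infty\le\|u\|_\infty\|v\|_1$.
\item $(u\star v)\star w=u\star(v\star w)$.
\item If $u$ vanishes at infinity, then so does $u\star v$.
\item If $u$ is $1$ or $I$, then $u\star v$ is $\F v(0)$ times $1$ or $I$,
according to its kind.
\end{enumerate}
\end{lem}

\begin{proof}
For every integrable $y$ of the same kind as $u\star v$ we have
\begin{equation}\label{eq:dual}
 [u\star v,y]=[u,v\star y].
\end{equation}
For three functions this is Fubini's theorem. The other cases are
\begin{align*}
 [f\star S,T]&=\int f(z)\,(S\star T)(-z)\,dz=[f,S\star T],\\
 [R\star S,g]=[R\star g,S]&=\int g(z)\tr(R\,\alpha_{-z}\check S)\,dz
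 =[R,g\star S].
\end{align*}
Together with Lemma~\ref{lem:int}, these formulas show that the weak integrals
exist and that (a) holds. By \eqref{eq:dual} and Lemma~\ref{lem:int}, both sides
of (b) have the pairing $[u,v\star w\star y]$ with every $y$. Part (d) follows
from \eqref{eq:dual}, since for $u=1$ or $u=I$ we have
$[u,v\star y]=\F(v\star y)(0)=\F v(0)\,\F y(0)$.

For (c), by (a) and density we may assume that $u\in C_c(\Rdd)$ or $u\in\tco$.
Then $u\star v$ is integrable. If it is an operator, it is therefore compact. If
it is a function, it is also uniformly continuous, because
$\alpha_z(u\star v)-u\star v=u\star(\alpha_zv-v)$. An integrable, uniformly
continuous function vanishes at infinity.
\end{proof}

\section{Gaussian wave packets and closed ideals}

For $t>0$ and $x,\xi\in\R^n$ let
\[
 G_t(x)=t^{-n/2}e^{-\pi|x|^2/t},\qquad G_t^\xi(x)=e^{2\pi i\xi\cdot x}G_t(x).
\]
The semigroup law $G_s\ast G_t=G_{s+t}$ gives
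$G_s^\xi\ast G_t^\xi=G_{s+t}^\xi$.

\begin{prop}\label{prop:key}
Let $J$ be a closed ideal in $L^1(\R^n)$ and let $a\in J$. Suppose that $k$ is a
Schwartz function and that $\widehat k$ is supported in a compact set $\Omega$ on
which $\widehat a$ has no zeros. Then $k\in J$.
\end{prop}

\begin{proof}
Let $q(g)=\inf_{j\in J}\|g-j\|_1$. This is a seminorm with $q\le\|\cdot\|_1$.
Since $J$ is an ideal, $q(g\ast h)\le q(g)q(h)$.

We have
\[
 (a\ast G_t^\xi)(x)-\widehat a(\xi)G_t^\xi(x)
 =\int a(y)e^{2\pi i\xi\cdot(x-y)}\big(G_t(x-y)-G_t(x)\big)\,dy .
\]
As $a\ast G_t^\xi\in J$, taking $L^1$-norms and rescaling gives
\begin{equation}\label{eq:eigen}
 |\widehat a(\xi)|\,q(G_t^\xi)\le
 \int|a(y)|\,\big\|G_1(\cdot-y/\sqrt t)-G_1\big\|_1\,dy .
\end{equation}
The right side does not depend on $\xi$, and it tends to $0$ as $t\to\infty$ by
dominated convergence. Since $|\widehat a|$ is bounded below on $\Omega$, we can
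fix $t$ such that $q(G_t^\xi)\le1/2$ for all $\xi\in\Omega$. Taking convolution
powers, we get
\[
 q(G_{Nt}^\xi)\le2^{-N}\qquad\text{for }\xi\in\Omega,\ N=1,2,\dots
\]
By Fourier inversion,
\begin{equation}\label{eq:super}
 k(x)e^{-\pi|x|^2/(Nt)}
 =(Nt)^{n/2}\int_\Omega\widehat k(\xi)\,G_{Nt}^\xi(x)\,d\xi .
\end{equation}
This is a Bochner integral in $L^1$, because $\xi\mapsto G_{Nt}^\xi$ is
$L^1$-continuous. Hence
\[
 q(k)\le\big\|k-ke^{-\pi|\cdot|^2/(Nt)}\big\|_1
 +(Nt)^{n/2}\,2^{-N}\,\|\widehat k\|_1 .
\]
Both terms tend to $0$ as $N\to\infty$. So $q(k)=0$, and $k\in J$.
\end{proof}

\begin{rem}
The cut-offs in the classical argument serve to make division by $\widehat a$
exact near a point. Here an exponentially small error is allowed, so the
Gaussians themselves suffice. Formula \eqref{eq:super} then handles all
frequencies together.
\end{rem}

\section{A Tauberian theorem for bounded functions and operators}
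\label{sec:tauber}

Fix a Schwartz function $k$ on $\Rdd$ such that $\widehat k$ has compact support
and $\int k=1$. Put $k_\lambda(z)=\lambda^{2d}k(\lambda z)$, so that each
$\widehat{k_\lambda}$ has compact support. For every integrable $v$, dominated
convergence gives
\begin{equation}\label{eq:ai}
 \|k_\lambda\star v-v\|_1\le\int|k(z)|\,\|\alpha_{z/\lambda}v-v\|_1\,dz
 \longrightarrow0\qquad\text{as }\lambda\to\infty .
\end{equation}

\begin{thm}\label{thm:main}
Let $u$ be bounded. If $u\star w$ vanishes at infinity for one regular $w$, then
$u\star v$ vanishes at infinity for every integrable $v$. Each of $u,v,w$ may be
a function or an operator.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:bdd}(a)--(c), the set
\[
 J=\{g\in L^1(\Rdd): u\star g\text{ vanishes at infinity}\}
\]
is a closed ideal. It contains the function $a=w\star w$, since
$u\star a=(u\star w)\star w$. As $\F a=(\F w)^2$ has no zeros, neither has
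$\widehat a$. Proposition~\ref{prop:key} gives $k_\lambda\in J$ for all
$\lambda>0$. By \eqref{eq:ai} and Lemma~\ref{lem:bdd},
\[
 u\star v=\lim_{\lambda\to\infty}u\star(k_\lambda\star v)
 =\lim_{\lambda\to\infty}(u\star k_\lambda)\star v
\]
is a $\|\cdot\|_\infty$-limit of elements vanishing at infinity. Hence it
vanishes at infinity.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fun} and~\ref{thm:op}]
Take $u=f-A$ and $u=R-AI$, respectively. By Lemma~\ref{lem:bdd}(d), conditions
(i) and (ii) say that $u\star w$ vanishes at infinity for some regular operator
$w$ and for some regular function $w$, respectively. By Theorem~\ref{thm:main},
either of them implies both (1) and (2). Conversely, (1) implies (i) and (2)
implies (ii), because regular elements of both kinds exist.
\end{proof}

\begin{rem}
If $u,v,w$ are all functions, the proof of Theorem~\ref{thm:main} works on
$\R^n$ for every $n$, with the ordinary Fourier transform. This gives Wiener's
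theorem as stated in the introduction.
\end{rem}

\subsection{The approximation theorems of Wiener and Werner}
The density theorems on which the earlier proofs rely also follow from
Proposition~\ref{prop:key}.

\begin{cor}[Wiener \cite{Wiener}, Werner \cite{Werner}]
Let $X$ be $L^1(\Rdd)$ or $\tco$, and let $w\in X$ be regular. Then the
translates $\alpha_zw$, $z\in\Rdd$, span a dense subspace of $X$.
\end{cor}

\begin{proof}
Let $M$ be their closed span, so that $g\star w\in M$ for all $g\in L^1(\Rdd)$.
The set $J=\{g\in L^1(\Rdd):g\star X\subset M\}$ is a closed ideal. It contains
$w\star w$, because $(w\star w)\star v=(w\star v)\star w\in M$ for $v\in X$.
Hence $k_\lambda\in J$ by Proposition~\ref{prop:key}, and \eqref{eq:ai} gives
$M=X$.
\end{proof}

\end{document}
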